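\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rw}{Related works}
\newtheorem*{plan}{Plan of the paper}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MonH}{\mathrm{Mon}^2_{\mathrm{Hdg}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spin}{Spin}

\title{\textbf{Double EPW sextics isomorphic to Hilbert squares of K3 surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

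\begin{document}
\maketitle

\begin{abstract}
A negative Pell equation decides when the double EPW sextic of a Gushel-Mukai fourfold is birational to the Hilbert square of a K3 surface. We determine when it is isomorphic to one, in every Picard rank, apart from finitely many Hodge lattices. The excluded periods lie in a closed subset of codimension two, and we show that the criterion does fail in codimension two. The main step holds in every deformation class: a projective hyperk\"ahler manifold of Picard rank at least three, whose N\'eron-Severi lattice has discriminant above an explicit bound, is isomorphic to all its birational hyperk\"ahler models.
\end{abstract}

\section{Introduction}

A Gushel-Mukai (GM) fourfold is a smooth complex fourfold $X$ cut out on the cone over $\mathrm{Gr}(2,5)$ by a $\mathbb{P}^8$ and a quadric. It determines a Lagrangian subspace $A\subset\bigwedge^3V_6$ without decomposable vectors, and hence a double EPW sextic $\tilde{Y}_A$ (see \cite{DK1}, \cite{OG2}). The latter is smooth exactly when the finite stratum $Y_A^{\geq3}$ is empty, and it is then a hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$ type. We ask for which $X$ it is the Hilbert square $S^{[2]}$ of a K3 surface.

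The period point $p(X)$ lies in a $20$-dimensional variety $\cD$. By \cite{DIM}, the fourfolds with a labelling of discriminant $d$ have their periods in an irreducible divisor $\cD_d$ if $4\mid d$, and in a union $\cD_d'\cup\cD_d''$ of two irreducible divisors if $d\equiv2\pmod 8$. With the conventions of Section 2.2, we set
\[
\cC_d:=\cD_d\quad\text{for }d\equiv4\pmod 8,\qquad \cC_d:=\cD''_d\quad\text{for }d\equiv2\pmod 8.
\]
We write $\cP_e(t)$ for the equation $n^2-ea^2=t$ in integers $n,a$.

Pertusi answered the birational form of the question in \cite[Theorem 1.4]{Pe}: a smooth $\tilde{Y}_A$ is birational to a Hilbert square if and only if $p(X)\in\cC_d$ for some $d$ such that $\cP_{d/2}(-1)$ is solvable. (Her statement does not single out the component $\cD''_d$, but this is necessary; see Remark \ref{component}.) For the biregular form, Debarre and Macr\`i treated Picard rank two in \cite[Corollary 7.6]{DM}, where one must also require that $\cP_{2d}(5)$ be unsolvable.

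Our first result covers all Picard ranks. Put
\[
\rho(X):=\rk H^{2,2}(X,\Z)-1,\qquad \Delta(X):=\disc H^{2,2}(X,\Z),
\]
so that $\rho(X)$ is the Picard rank of $\tilde{Y}_A$ when the latter is smooth. We call $X$ \textbf{exceptional} if
\[
\rho(X)\geq3\quad\text{and}\quad\Delta(X)<10^{12\rho(X)}.
\]
Only finitely many lattices $H^{2,2}(X,\Z)$ are exceptional, and the corresponding periods lie in a Zariski closed subset of codimension two in $\cD$ (Lemma \ref{closed}).

\begin{thm}\label{main}
Let $X$ be a GM fourfold with $Y_A^{\geq3}=\emptyset$. Consider the conditions:
\begin{enumerate}
\item[\textup{(a)}] $\tilde{Y}_A$ is isomorphic to the Hilbert square of a K3 surface;
\item[\textup{(b)}] $p(X)\in\cC_d$ for some $d$ such that $\cP_{d/2}(-1)$ is solvable and $\cP_{2d}(5)$ is not;
\item[\textup{(c)}] $p(X)\in\cC_d$ for some $d$ such that $\cP_{d/2}(-1)$ is solvable.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and the converse holds if $X$ is not exceptional. If $X$ is not exceptional and $\rho(X)\geq3$, all three conditions are equivalent.
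\end{thm}

Thus, from Picard rank three on, the birational criterion is already a biregular one, with finitely many lattices excluded. The reason is that $\tilde{Y}_A$ has only one hyperk\"ahler model up to isomorphism, although it may have many flops.

\begin{thm}\label{unique}
Let $X$ be a GM fourfold with $Y_A^{\geq3}=\emptyset$ and $\rho(X)\geq3$, which is not exceptional. Then every hyperk\"ahler manifold birational to $\tilde{Y}_A$ is isomorphic to $\tilde{Y}_A$.
\end{thm}

This also applies to smooth projective moduli spaces of stable (twisted) sheaves on K3 surfaces. So for these $X$ one can replace ``birational'' by ``isomorphic'' in \cite[Theorems 1.2 and 1.3]{Pe} as well, keeping the same surface and the same moduli space.

Theorem \ref{unique} is a case of the following statement, in which the dimension and the deformation class are arbitrary. Wall classes are recalled in Section 2.1; for $\mathrm{K3}^{[2]}$ type one can take $B=10$.

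\begin{thm}\label{general}
Let $M$ be a projective hyperk\"ahler manifold of Picard rank $\rho\geq3$, and let $B>0$ be such that $w^2\geq-B$ for all wall classes $w$ of $M$. If
\[
|\disc\NS(M)|>\bigl(2^{23}(\rho-2)^3B\bigr)^{\rho},
\]
then every hyperk\"ahler manifold birational to $M$ is isomorphic to $M$. In a given deformation class, this conclusion therefore holds for all but finitely many N\'eron-Severi lattices of rank at least three.
\end{thm}

Finally, we show that neither the condition on the discriminant nor the condition on the rank can be dropped.

\begin{thm}\label{sharp}
The following GM fourfolds with $Y_A^{\geq3}=\emptyset$ exist.
\begin{enumerate}
\item Fourfolds with $\rho(X)=3$ and $\Delta(X)=41$ which satisfy \textup{(b)} with $d=20$, but not \textup{(a)}. Their periods are dense in a subvariety of codimension two in $\cD$.
\item For every $j\geq0$, fourfolds with $\rho(X)=2$ and $\Delta(X)=2\cdot29^{2j+1}$ which satisfy \textup{(c)}, but not \textup{(a)}.
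\end{enumerate}
\end{thm}

In particular, codimension two is optimal for the excluded locus. The numerical constants are not optimized, and we do not list the exceptional lattices for which (b) fails to imply (a). Lemma \ref{nef} gives a criterion for (a) which is valid for these too, in terms of nef classes.

To prove Theorem \ref{general} we show that a congruence group $\Gamma$ of Hodge monodromy operators acts transitively on the chambers of the hyperbolic space $\HH$ of $\NS(M)$. When the discriminant is large, the wall classes near any given point span a proper subspace. It follows that a long geodesic step in a random direction, taken from a point deep inside a chamber, usually ends deep inside the same chamber. By the uniform spectral gap of congruence groups, this forces every chamber to cover more than half of $\Gamma\backslash\HH$.

\begin{rw}
The birational criterion goes back to the work of Addington on cubic fourfolds \cite{Add}. The case $\rho(X)=2$ of Theorem \ref{main} is contained in \cite{DM} (see also \cite{No}). Double EPW sextics were identified with moduli spaces of Bridgeland stable objects in \cite{PPZ} for very general $X$, and by Li Bassi \cite{LB} for every ordinary $X$ with smooth $\tilde{Y}_A$. This does not decide whether the model obtained is a Hilbert square.

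A projective hyperk\"ahler manifold with $b_2\geq5$ has finitely many birational models by \cite{MY} and \cite{AV2}. Amerik, Soldatenkov and Verbitsky \cite{ASV} prove that only finitely many N\'eron-Severi lattices of rank at least three give a finite birational automorphism group; our Lemma \ref{closed} follows their construction of the corresponding locus.

Bounding a discriminant by the Gram determinant of nearby roots is an idea from Nikulin's work on reflection groups \cite{Ni}. The spectral gap was applied to such groups in \cite{LMR} and \cite{ABSW}. Closest to our use of it, Douba and Vargas Pallete \cite{DV} show that mirrors of reflections do not separate certain deep congruence covers of a closed hyperbolic manifold. In our situation the lattice varies, the level is arbitrary and the walls may cross.
\end{rw}

\begin{plan}
Section 2 collects facts on ample cones and translates labellings into classes on $\tilde{Y}_A$. Section 3 contains the transitivity theorem and the proof of Theorem \ref{general}. Theorems \ref{main} and \ref{unique} are proved in Section 4.1, and Theorem \ref{sharp} in Section 4.2.
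\end{plan}

\section{Background on hyperk\"ahler manifolds and GM fourfolds}

We state here the results from the literature on which the geometric part of the paper relies. We will use that a primitive non-degenerate sublattice $K$ of a lattice $L$ satisfies $|\disc K^\perp|\leq|\disc K|\,|\disc L|$, with equality if $L$ is unimodular.

\subsection{Walls and the Torelli theorem}

Let $M$ be a projective hyperk\"ahler manifold. We denote the Beauville-Bogomolov-Fujiki form by $(\,,)$, and the group of monodromy operators of $H^2(M,\Z)$ preserving the Hodge structure by $\MonH(M)$.

\begin{enumerate}
\item[(H1)] There is a $\MonH(M)$-invariant set of primitive classes of negative square in $\NS(M)$, the \textbf{wall classes} (or MBM classes). Their orthogonal hyperplanes cut the positive cone of $\NS(M)_\R$ into \textbf{chambers}, and the ample cone is one of these \cite{AV1}. If $b_2(M)\geq5$, the squares of the wall classes are bounded in terms of the deformation class \cite{AV2}.
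\item[(H2)] Two hyperk\"ahler manifolds are birational if and only if there is a parallel transport operator between their second cohomology groups which is a Hodge isometry. If such an operator sends an ample class to an ample class, they are isomorphic (\cite{Ve}, \cite[Theorem 1.3]{Ma}).
\item[(H3)] If $b_2(M)\geq5$, the monodromy group has finite index in $\mathrm{O}(H^2(M,\Z))$ (\cite{Ve}, \cite{BL}).
\end{enumerate}

For $\mathrm{K3}^{[2]}$ type we have $H^2(M,\Z)\cong U^3\oplus E_8(-1)^2\oplus\Z\delta_0$ with $\delta_0^2=-2$. Between classes, the symbol $\equiv$ means congruence modulo $2H^2(M,\Z)$. A primitive class $x$ has divisibility two if and only if $x\equiv\delta_0$.

\begin{enumerate}
\item[(H4)] For $\mathrm{K3}^{[2]}$ type, every Hodge isometry which respects the positive cones is a parallel transport operator \cite[Section 9]{Ma}. The wall classes are the $w\in\NS(M)$ with $w^2=-2$, and those with $w^2=-10$ and $w\equiv\delta_0$ (see \cite[Theorem 5.1]{DM}).
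\end{enumerate}

\begin{lemma}\label{torelli}
If $\MonH(M)$ acts transitively on the chambers, every hyperk\"ahler manifold $M'$ birational to $M$ is isomorphic to $M$.
\end{lemma}
\begin{proof}
The manifold $M'$ is K\"ahler and Moishezon, hence projective. Take a parallel transport Hodge isometry $\psi\colon H^2(M',\Z)\to H^2(M,\Z)$ and an ample class $\omega$ such that $\psi(\omega)$ lies in a chamber. For some $\gamma\in\MonH(M)$ the class $\gamma\psi(\omega)$ is ample, and (H2) applies to $\gamma\psi$.
\end{proof}

\subsection{Labellings and divisors}

Let $X$ be a GM fourfold. The unimodular lattice $H^4(X,\Z)$ contains $H^4(\mathrm{Gr}(2,5),\Z)$ as a primitive sublattice of rank two and discriminant $4$. Its orthogonal complement is the vanishing lattice $H^4(X,\Z)_{00}$. A \textbf{labelling} is a primitive rank-three sublattice $K\subset H^{2,2}(X,\Z)$ containing the classes from the Grassmannian.

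Assume that $Y:=\tilde{Y}_A$ is smooth, and let $h$ be its polarization, with $h^2=2$. By \cite[Theorem 5.1]{DK2}, the lattices $H^4(X,\Z)_{00}$ and $h^\perp\subset H^2(Y,\Z)$ are Hodge isometric, up to a Tate twist and a change of sign. Taking a generator of $K\cap H^4(X,\Z)_{00}$, we identify labellings with pairs $\pm\xi$ of primitive classes in $h^\perp\cap\NS(Y)$.

\begin{lemma}\label{types}
Let $\xi$ correspond to a labelling of discriminant $d$. If $(\xi,h^\perp)=\Z$, then $8\mid d$. Otherwise $(\xi,h^\perp)=2\Z$, $d=-\xi^2$, and one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $\xi\equiv h$ and $d\equiv2\pmod 8$;
\item[\textup{(ii)}] $\xi\equiv\delta_0$ and $d\equiv2\pmod 8$;
\item[\textup{(iii)}] $\xi\equiv h+\delta_0$ and $d\equiv4\pmod 8$.
\end{enumerate}
\end{lemma}
\begin{proof}
A class of divisibility two has square $-2$ modulo $8$, so $h$ has divisibility one. By Eichler's criterion we may assume $h=e+f$, where $e,f$ is the standard basis of a copy of $U$. Then $h^\perp=\Z(e-f)\oplus\Z\delta_0\oplus L_0$ with $L_0$ even and unimodular. Hence $(\xi,h^\perp)=m\Z$ with $m\in\{1,2\}$, and
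\[
d=|\disc K^\perp|=|\disc(\xi^\perp\cap h^\perp)|=-4\xi^2/m^2.
\]
If $m=2$, then $\xi=\alpha(e-f)+\beta\delta_0+2z$ with $z\in L_0$ and $\alpha,\beta$ not both even. Thus $\xi\equiv\alpha h+\beta\delta_0$ and $d\equiv2\alpha^2+2\beta^2\pmod 8$.
\end{proof}

Cases (i), (ii) and (iii) define the divisors $\cD'_d$, $\cD''_d$ and $\cD_d$ respectively. This fixes our names for the two components. They agree with \cite[Remark 5.29]{DK2}, by which the periods of the GM fourfolds with $Y_A^{\geq3}\neq\emptyset$ lie in $\cD''_{10}$. So $p(X)\in\cC_d$ means that $X$ has a labelling of discriminant $d$ and of type (ii) or (iii).

\begin{lemma}\label{closed}
The periods of the exceptional GM fourfolds lie in a finite union of closed subvarieties of $\cD$ of codimension at least two.
\end{lemma}
\begin{proof}
For exceptional $X$, the definite lattice $P=H^{2,2}(X,\Z)\cap H^4(X,\Z)_{00}$ has rank between $2$ and $20$, and its discriminant is at most $4\Delta(X)$, which is bounded. There are finitely many such lattices. Each has finitely many embeddings in the vanishing lattice up to isometries of the latter \cite[Satz 30.2]{Kn}, hence also up to the finite index subgroup which defines $\cD$. The periods orthogonal to the image of one embedding form a closed algebraic subset of codimension $\rk P$.
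\end{proof}

\section{Chambers in a lattice of large discriminant}

In this section $N$ is a lattice of signature $(1,\rho-1)$ with $\rho\geq3$, and $\HH$ is a component of $\{x\in N_\R:x^2=1\}$, with its hyperbolic metric. Let $G$ be the algebraic group $\Spin(N_\Q)$. The group $G(\R)$ is connected and acts on $\HH$. A \textbf{congruence subgroup} is the intersection of $G(\Q)$ with a compact open subgroup of the group of finite adelic points; it is a lattice in $G(\R)$. We prove the following result and deduce Theorem \ref{general} from it.

\begin{thm}\label{transitive}
Let $\Gamma\subset G(\Q)$ be a congruence subgroup, and let $\cW\subset N$ be a $\Gamma$-invariant set of vectors with $-B\leq w^2<0$. If
\begin{equation}\label{bound}
|\disc N|>\bigl(2^{23}(\rho-2)^3B\bigr)^\rho,
\end{equation}
then $\Gamma$ acts transitively on the connected components of $\HH\setminus\bigcup_{w\in\cW}w^\perp$.
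\end{thm}

\subsection{Averages over spheres}

For $x\in\HH$, the form $\langle\,,\rangle:=-(\,,)$ is positive definite on $x^\perp$. Let $\Sigma_x$ be its unit sphere, of dimension $\rho-2$, with the invariant probability measure. The point at distance $t$ from $x$ in the direction $\eta\in\Sigma_x$ is
\[
x_t(\eta):=(\cosh t)\,x+(\sinh t)\,\eta.
\]
Let $\mu$ be the hyperbolic measure on $\Gamma\backslash\HH$, normalized to have mass one. We define an operator on $L^2(\Gamma\backslash\HH,\mu)$ by
\[
(E_tf)(x):=\int_{\Sigma_x}f(x_t(\eta))\,d\eta.
\]
The next proposition is a standard consequence of theorems of Selberg, Jacquet-Langlands and Burger-Sarnak. What matters is that the bound does not depend on $N$ or $\Gamma$.

\begin{prop}\label{gap}
If $f\in L^2(\Gamma\backslash\HH,\mu)$ is real and $\int f\,d\mu=0$, then for $t\geq0$
\[
\int f\,E_tf\,d\mu\leq2e^{-t/4}\int f^2\,d\mu.
\]
\end{prop}
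\begin{proof}
Choose a subspace $V\subset N_\Q$ of signature $(1,2)$ and a point $o\in\HH\cap V_\R$. The subgroup $G_0=\Spin(V)$ of $G$ is the norm one group of an indefinite quaternion algebra over $\Q$, and $G_0(\R)\cong\mathrm{SL}_2(\R)$. Let $a_t\in G_0(\R)$ be a translation of length $t$ along a geodesic through $o$. Set $F(g):=f(go)$, a function on $\Gamma\backslash G(\R)$. Averaging over the stabilizer of $o$, which is transitive on $\Sigma_o$, we get
\[
\int f\,E_tf\,d\mu=\int_{\Gamma\backslash G(\R)}F(g)F(ga_t)\,dg.
\]
This is a matrix coefficient of $G_0(\R)$ at a vector fixed by a maximal compact subgroup. It is therefore equal to $\int\varphi_s(t)\,d\sigma(s)$, where $\sigma$ is a positive measure of mass $\int f^2d\mu$ on the spherical unitary dual of $\mathrm{SL}_2(\R)$, and
\[
\varphi_s(t)=\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos u)^{-s}\,du
\]
is the spherical function with Laplace eigenvalue $s(1-s)$.

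By \cite[Theorem 1.1]{BS}, the restriction of $L^2(\Gamma\backslash G(\R))$ to $G_0(\R)$ is weakly contained in the sum of the spaces $L^2(\Gamma_0\backslash G_0(\R))$, where $\Gamma_0$ runs over the congruence subgroups of $G_0(\Q)$. By \cite{Se} and \cite{JL}, the non-zero Laplace spectrum of the surfaces defined by these $\Gamma_0$ lies in $[3/16,\infty)$. The trivial representation has $\sigma$-measure zero, because by Moore's ergodicity theorem the only $G_0(\R)$-invariant vectors are the constants. Hence $\sigma$ is concentrated on the parameters $s\in[\frac14,\frac12]\cup(\frac12+i\R)$.

We have $|\varphi_s|\leq\varphi_{\mathrm{Re}\,s}$, and for real $s$ the function $s\mapsto\varphi_s(t)$ is convex and symmetric about $\frac12$. So $|\varphi_s|\leq\varphi_{1/4}$ for these parameters. Finally,
\[
\cosh t+\sinh t\cos u\geq e^t\cos^2(u/2)\geq e^t(1-u/\pi)^2,
\]
which gives $\varphi_{1/4}(t)\leq e^{-t/4}\int_0^1(1-v)^{-1/2}dv=2e^{-t/4}$.
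\end{proof}

\subsection{Walls near a point}

We keep the hypotheses of Theorem \ref{transitive}, assume $\cW\neq\emptyset$, and define $r>0$ by
\[
\cosh r=8\sqrt{\rho-2}.
\]
Since the vectors of $\cW$ are integral and have bounded square, their hyperplanes are locally finite in $\HH$. Fix a component $C$ of the complement. For $w\in\cW$, let $\hat w$ be the real multiple of $w$ which has square $-1$ and is positive on $C$. Then $C=\{x\in\HH:(x,\hat w)>0\text{ for all }w\}$. The points of $C$ at distance more than $r$ from all the walls form the open set
\[
C_r:=\{x\in\HH:(x,\hat w)>\sinh r\text{ for all }w\in\cW\}.
\]

Given $x\in C$, we write
\[
\hat w=(\sinh\ell_w)\,x+(\cosh\ell_w)\,\nu_w,\qquad\nu_w\in\Sigma_x,
\]
where $\ell_w>0$ is the distance from $x$ to $w^\perp$. For $\eta\in\Sigma_x$ we have
\begin{equation}\label{step}
(x_{2r}(\eta),\hat w)=\cosh2r\,\sinh\ell_w-\sinh2r\,\cosh\ell_w\,\langle\eta,\nu_w\rangle\ \geq\ \sinh(\ell_w-2r).
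\end{equation}
We say that $w$ is \textbf{near} $x$ if $\ell_w\leq3r$. By \eqref{step}, the inequality $(x_{2r}(\eta),\hat w)\leq\sinh r$ can hold only for $w$ near $x$.

The next lemma is the only place where \eqref{bound} is used.

\begin{lemma}\label{near}
For every $x\in C$ there are $\zeta\in\Sigma_x$ and $\alpha\geq0$ such that
\[
\langle\zeta,\nu_w\rangle=\alpha\tanh\ell_w\quad\text{for all $w$ near }x.
\]
\end{lemma}
\begin{proof}
We may assume that some $w$ is near $x$. Consider on $N_\R=\R x\oplus x^\perp$ the Euclidean norm $\|cx+v\|^2=c^2+\langle v,v\rangle$. It defines the same volume form as $(\,,)$. If $w$ is near $x$, then
\[
\|w\|^2\leq B\cosh2\ell_w\leq B\cosh6r\leq32B\cosh^6r=2^{23}(\rho-2)^3B.
\]
If there were linearly independent $w_1,\dots,w_\rho$ near $x$, Hadamard's inequality would give
\[
|\disc N|\leq|\det((w_i,w_j))|\leq\prod_i\|w_i\|^2,
\]
contradicting \eqref{bound}. So some non-zero $u\in N_\R$ is orthogonal to all $w$ near $x$. It is not proportional to $x$, because $x$ lies on no wall. After rescaling, $u=\alpha x+\zeta$ with $\zeta\in\Sigma_x$ and $\alpha\geq0$. The equation $(u,\hat w)=0$ is the required identity.
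\end{proof}

\begin{lemma}\label{nonempty}
The set $C_r$ is not empty.
\end{lemma}
\begin{proof}
For $x\in C$ put $D(x):=\min_w(x,\hat w)>0$. Take $\zeta$ as in Lemma \ref{near} and set $x':=x_{2r}(-\zeta)$. If $w$ is near $x$, then $\langle\zeta,\nu_w\rangle\geq0$, so $(x',\hat w)\geq(\cosh2r)(x,\hat w)$ by \eqref{step}. For the other $w$ we have $(x',\hat w)>\sinh r$. Thus $x'\in C$, and either $x'\in C_r$ or $D(x')\geq(\cosh2r)D(x)$. Repeating this step, we reach $C_r$ after finitely many iterations.
\end{proof}

\begin{lemma}\label{stay}
For every $x\in C_r$, the set of $\eta\in\Sigma_x$ such that $x_{2r}(\eta)\notin C_r$ has measure less than $0.22$.
\end{lemma}
\begin{proof}
Define $\theta\in(0,\pi/2)$ by $\cos\theta=\tanh^2r$. Suppose that $x_{2r}(\eta)\notin C_r$. Then there is $w$ near $x$ with $(x_{2r}(\eta),\hat w)\leq\sinh r<\sinh\ell_w$. By \eqref{step},
\[
\langle\eta,\nu_w\rangle\geq\frac{\cosh2r-1}{\sinh2r}\tanh\ell_w=\tanh r\,\tanh\ell_w\geq\cos\theta.
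\]
So $\eta$ makes an angle at most $\theta$ with $\nu_w$.

Take $\zeta$ and $\alpha$ as in Lemma \ref{near}. For $w$ near $x$, let $\phi_w\in[0,\pi/2]$ be the angle between $\zeta$ and $\nu_w$. If $w$ and $w'$ are both near $x$, then
\[
\cos\phi_{w'}\geq\alpha\tanh r\geq\cos\phi_w\,\tanh r\geq\cos\phi_w\cos\theta\geq\cos(\phi_w+\theta),
\]
so $\phi_{w'}\leq\phi_w+\theta$. All the $\phi_w$ thus lie in an interval of length $\theta$. Consequently, the angle between $\zeta$ and any $\eta$ as above lies in a fixed interval of length $3\theta$.

The angle with $\zeta$ has density $\sin^{\rho-3}\phi/I_{\rho-3}$ on $[0,\pi]$, where $I_k=\int_0^\pi\sin^k\phi\,d\phi$. Wallis' identity gives $I_{\rho-3}^2\geq I_{\rho-3}I_{\rho-2}=2\pi/(\rho-2)$. Moreover,
\[
\theta\leq2\tan(\theta/2)=\frac2{\sqrt{\cosh2r}}\leq\frac2{\sqrt{127(\rho-2)}}.
\]
The measure in question is therefore at most $3\theta/I_{\rho-3}\leq6/\sqrt{254\pi}<0.22$.
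\end{proof}

\subsection{Proof of Theorems \ref{transitive} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{transitive}]
Let $C$ be any component, let $\chi$ be the characteristic function of the image of $C_r$ in $\Gamma\backslash\HH$, and set $m:=\int\chi\,d\mu$. By Lemma \ref{nonempty} we have $m>0$, and by Lemma \ref{stay} we have $E_{2r}\chi\geq0.78$ wherever $\chi=1$.

The operator $E_{2r}$ fixes constants and preserves integrals. Since $e^r>2\cosh r-1\geq15$, we have $2e^{-r/2}<0.52$. Applying Proposition \ref{gap} to $f=\chi-m$, we obtain
\[
0.78\,m\leq\int\chi\,E_{2r}\chi\,d\mu=m^2+\int f\,E_{2r}f\,d\mu\leq m^2+0.52\,m(1-m).
\]
Hence $m\geq13/24>1/2$. It follows that the images in $\Gamma\backslash\HH$ of any two components meet. As $\Gamma$ permutes the components, they are in the same orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $N=\NS(M)$ and let $\cW$ be the set of wall classes. We let $G(\Q)$ act on $H^2(M,\Q)$, trivially on $N^\perp$. This action preserves the Hodge structure and the positive cone. By Theorem \ref{transitive} and Lemma \ref{torelli}, it is enough to find a congruence subgroup of $G(\Q)$ which acts by monodromy operators.

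For $\mathrm{K3}^{[2]}$ type, any congruence subgroup preserving $H^2(M,\Z)$ will do, by (H4). This is the only case needed in Section 4.

In general we have $b_2(M)\geq\rho+2\geq5$. The group $\tilde G=\Spin(H^2(M,\Q))$ is then absolutely almost simple and simply connected. It has real rank at least two, and it is isotropic over $\Q$ by Meyer's theorem. For such a group the congruence kernel is central \cite{Ra}, and it is trivial by the computation of the metaplectic kernel \cite{PR}. In other words, every arithmetic subgroup of $\tilde G(\Q)$ contains a congruence subgroup. By (H3), this applies to the group of elements acting by monodromy operators. Intersecting with $G(\Q)$ gives the required $\Gamma$.

In a fixed deformation class $\rho$ is bounded, and $B$ can be chosen uniformly by (H1). The last assertion follows, since there are finitely many lattices of given rank and discriminant.
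\end{proof}

\begin{rmk}
Theorem \ref{general} also applies to Fano varieties of lines on cubic fourfolds, to double EPW cubes and to the moduli spaces of all dimensions constructed in \cite{PPZ}. For instance, in Picard rank at least three and outside finitely many lattices, the criteria of \cite{Add} characterize the Fano varieties of lines which are isomorphic to a Hilbert square or to a moduli space of sheaves on a K3 surface.
\end{rmk}

\section{Double EPW sextics and Hilbert squares}

We return to a GM fourfold $X$ with smooth double EPW sextic $Y=\tilde{Y}_A$, and use the notation of Section 2.2. We first prove the positive results and then construct the counterexamples.

\subsection{Proof of Theorems \ref{main} and \ref{unique}}

\begin{proof}[Proof of Theorem \ref{unique}]
The transcendental lattices of $X$ and $Y$ agree up to sign, and the first has discriminant $\pm\Delta(X)$. Since $H^2(Y,\Z)$ has discriminant $\pm2$, we get $|\disc\NS(Y)|\geq\Delta(X)/2$. The Picard rank $\rho$ of $Y$ satisfies $3\leq\rho\leq21$, and we may take $B=10$. Thus
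\[
\bigl(2^{23}(\rho-2)^3B\bigr)^\rho\leq(2^{23}\cdot19^3\cdot10)^\rho<(6\cdot10^{11})^\rho<\tfrac12\,10^{12\rho}\leq|\disc\NS(Y)|,
\]
and Theorem \ref{general} applies.
\end{proof}

We call $\delta\in\NS(Y)$ a \textbf{diagonal class} if $\delta^2=-2$ and $\delta\equiv\delta_0$. The first part of the next lemma is well known (compare \cite[Proposition 5]{Add}).

\begin{lemma}\label{nef}
The fourfold $Y$ is birational to a Hilbert square if and only if it has a diagonal class. It is isomorphic to a Hilbert square if and only if it has a diagonal class $\delta$ such that $(h,\delta)=2n>0$ and $h+n\delta$ is nef.
\end{lemma}
\begin{proof}
We have $H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z\delta_S$, where $2\delta_S$ is the class of the divisor of non-reduced subschemes, and $\delta_S$ is a diagonal class. Conversely, a diagonal class $\delta$ gives a splitting $H^2(Y,\Z)=\delta^\perp\oplus\Z\delta$, where $\delta^\perp$ is even and unimodular of signature $(3,19)$. By surjectivity of the period map, $\delta^\perp$ is Hodge isometric to $H^2(S,\Z)$ for a projective K3 surface $S$. We obtain a Hodge isometry $\psi\colon H^2(Y,\Z)\to H^2(S^{[2]},\Z)$ with $\psi(\delta)=\delta_S$. The first assertion follows from (H2) and (H4).

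Suppose that $Y=S^{[2]}$ and write $h=H-n\delta_S$ with $H\in\NS(S)$. Then $2n=(h,\delta_S)>0$, as $2\delta_S$ is effective. If $R\subset S$ is a curve and $q\in S\setminus R$, then $H\cdot R$ is the degree of $h$ on the curve $\{\{z,q\}:z\in R\}$, and so it is positive. Thus $H$ is nef on $S$, and the induced class $h+n\delta_S$ is nef on $S^{[2]}$.

Conversely, suppose that $H:=h+n\delta$ is nef. It lies in $\delta^\perp$ and has square $2n^2+2$. An algebraic class of square $-2$ in $\delta^\perp$ cannot be orthogonal to $H$, since it would be orthogonal to $h$. Using the Weyl group of $S$ and a sign, we may therefore choose $\psi$ so that $\psi(H)$ is ample on $S$. For small rational $\varepsilon>0$, the class
\[
H-\varepsilon\delta=(1-\varepsilon/n)H+(\varepsilon/n)h
\]
is ample on $Y$, and its image is ample on $S^{[2]}$. We conclude by (H2) and (H4).
\end{proof}

\begin{lemma}\label{pell}
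Let $\xi$ correspond to a labelling of discriminant $d$, and set $\Pi:=\Q h+\Q\xi$. Then $\Pi$ contains a diagonal class if and only if the labelling is of type \textup{(ii)} or \textup{(iii)} and $\cP_{d/2}(-1)$ is solvable. In this case, $\Pi$ contains a wall class of square $-10$ if and only if $\cP_{2d}(5)$ is solvable.
\end{lemma}
\begin{proof}
Let $\delta\in\Pi$ be a diagonal class. Then $(h,\delta)=2n$ is even, and $\delta=nh-a\xi$ with $a\in\Z$. As $a\xi\equiv nh+\delta_0\not\equiv0$, the integer $a$ is odd and $\xi\equiv nh+\delta_0$. In particular $\xi$ pairs evenly with $h^\perp$. By Lemma \ref{types}, the type is (ii) or (iii) and $d=-\xi^2$. The equation $\delta^2=-2$ reads $n^2-\frac d2a^2=-1$.

Conversely, let $(n,a)$ solve this equation. Reducing modulo $4$, we see that $a$ is odd. So $n$ is even in type (ii) and odd in type (iii). In both cases $\delta:=nh-a\xi$ is a diagonal class.

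Since $\xi\not\equiv h$, the lattice $\Z h\oplus\Z\xi$ is primitive in $H^2(Y,\Z)$. The class $L:=\frac{ad}2h-n\xi$ has square $d$, and $L,\delta$ is an orthogonal basis of this lattice. The classes of $\Pi$ congruent to $\delta_0$ are thus the $2yL+x\delta$ with $x$ odd. Such a class has square $-10$ exactly when $x^2-2dy^2=5$, and this equation forces $x$ to be odd.
\end{proof}

Every diagonal class lies in the plane $\Pi$ of some labelling. So the two lemmas recover Pertusi's criterion: condition (c) holds if and only if $Y$ is birational to a Hilbert square.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Take $\delta$ and the nef class $H=h+n\delta$ as in Lemma \ref{nef}, and let $\Pi=\Q h+\Q\delta$. By Lemma \ref{pell}, to obtain (b) we must show that $\Pi$ contains no wall class of square $-10$.

The Hodge isometry $\iota(x)=(x,h)h-x$ fixes $h$ and permutes the wall classes, so it preserves the nef cone. The positive rays of $\Pi_\R$ form a hyperbolic line. On this line, $H$ and $\iota H$ are the distinct endpoints of a segment $J$ with midpoint $h$, and the interior of $J$ lies in the ample cone. The reflections in $\delta$ and $\iota\delta$ permute the wall classes, and they act on the line as the reflections in the endpoints of $J$. The translates of $J$ under the group they generate therefore cover the line.

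If $\Pi$ contained a wall class of square $-10$, some translate $\kappa$ of it would be orthogonal to a point of $J$. This point cannot be ample, so it is an endpoint, and $\kappa$ is a rational multiple of $\delta$ or of $\iota\delta$. This is impossible because $5$ is not a square. Hence (a) implies (b), and clearly (b) implies (c).

Now let $X$ be non-exceptional and assume (c). Then $\rho(X)\geq2$ and $Y$ is birational to some $S^{[2]}$. If $\rho(X)\geq3$, then $Y\cong S^{[2]}$ by Theorem \ref{unique}. If $\rho(X)=2$ and (b) holds, then all wall classes have square $-2$ by Lemma \ref{pell}. The reflections in them belong to $\MonH(Y)$ and generate a group which is transitive on the chambers. So $Y\cong S^{[2]}$ by Lemma \ref{torelli}.
\end{proof}

\begin{rmk}\label{component}
The choice of the component $\cD''_d$ is needed already in the birational statement. The period map is open and its image meets $\cD'_{10}$ by \cite[Theorems 4.4 and 8.1]{DIM}. So there is $X$ with $\rho(X)=2$ and $p(X)\in\cD'_{10}\setminus\cD''_{10}$. Its double EPW sextic is smooth, and $\NS(Y)=\langle h,(h+\xi)/2\rangle$ has discriminant $-5$. The N\'eron-Severi lattice of a Hilbert square has even discriminant, so $Y$ is not birational to one, although $\cP_5(-1)$ is solvable. The discrepancy with \cite[Theorem 1.4]{Pe} comes from \cite[Lemma 4.1 and Remark 4.2]{Pe}, where both $\lambda_1^\perp$ and $\lambda_2^\perp$ are identified with $H^2(\tilde{Y}_A,\Z)$. One of them corresponds to the dual sextic $\tilde{Y}_{A^\perp}$ instead (see \cite[Proposition 2.1]{LB}).
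\end{rmk}

\subsection{Proof of Theorem \ref{sharp}: counterexamples}

For the first example we use the following facts about a polarized K3 surface $(S,H)$ of degree $10$. Suppose that there is no $D\in\NS(S)$ with
\begin{equation}\label{six}
(H\cdot D,D^2)\in\{(1,0),(2,0),(3,0),(4,0),(5,0),(1,-2)\}.
\end{equation}
By \cite[Theorem 3.3]{Be}, $S$ is then a strongly smooth GM surface without lines, and its Lagrangian $A$ has no decomposable vectors and satisfies $Y_A^{\geq3}=\emptyset$. By \cite[Section 4]{OG2}, $S^{[2]}$ is a small resolution of $\tilde{Y}_{A^\perp}$, and the period of $A^\perp$ is that of $(S^{[2]},H-2\delta_S)$. The periods of $A$ and $A^\perp$ differ by an isometry of the primitive lattice; this is \cite[Theorem 1.1]{OG1}, extended by continuity to all Lagrangians without decomposable vectors. For $Y=\tilde{Y}_A$ we thus have a Hodge isometry
\begin{equation}\label{dual}
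H^2(Y,\Z)\supset h^\perp\ \cong\ (H-2\delta_S)^\perp\subset H^2(S^{[2]},\Z).
\end{equation}
Finally, $A$ is also the Lagrangian of a smooth GM fourfold $X$, by \cite[Theorems 3.10 and 3.16]{DK1}.

\begin{proof}[Proof of Theorem \ref{sharp}, part 1]
Let $S$ be a K3 surface with $\NS(S)=\Z H+\Z D$ and intersection matrix
\[
\begin{pmatrix}10&1\\1&-4\end{pmatrix}.
\]
These are the very general members of an $18$-dimensional family. The orthogonal complement of $H$ in $\NS(S)$ is generated by a class of square $-410$, so we may assume that $H$ is ample. A class as in \eqref{six} would span with $H$ a rank-two lattice of discriminant at most $25$ in absolute value, whereas $|\disc\NS(S)|=41$. The construction above thus gives a GM fourfold $X$ with $Y$ smooth. By \eqref{dual}, $Y$ and $S$ have the same transcendental Hodge lattice. Hence $\rho(X)=3$, $\Delta(X)=41$, and the periods of these fourfolds are dense in an $18$-dimensional subvariety of $\cD$.

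The algebraic part of the lattice \eqref{dual} has the basis
\[
\xi_1:=2H-5\delta_S,\qquad\xi_2:=H-2D-2\delta_S,
\]
with $\xi_1^2=-10$, $(\xi_1,\xi_2)=-4$ and $\xi_2^2=-18$. Both classes pair evenly with $(H-2\delta_S)^\perp$. From now on we regard them as classes on $Y$.

Since $(\xi_1-\xi_2)^2=-20$, Lemma \ref{types} gives $\xi_1-\xi_2\equiv h+\delta_0$ and $p(X)\in\cC_{20}$. The equation $\cP_{10}(-1)$ has the solution $(3,1)$, and $\cP_{40}(5)$ has no solution modulo $8$. So $X$ satisfies (b).

The class $\xi_1$ is orthogonal to the ample class $h$, so it is not a wall class. By Lemma \ref{types} we get $\xi_1\equiv h$, and then $\xi_2\equiv\delta_0$. Therefore
\[
\tfrac12(h\pm\xi_1)\qquad\text{and}\qquad2h\pm\xi_2
\]
are wall classes, of squares $-2$ and $-10$. They are positive on $h$, hence non-negative on the nef cone.

Suppose that (a) holds, and let $\delta=nh-x\xi_1-y\xi_2$ be a diagonal class as in Lemma \ref{nef}, with $n>0$ and $x,y\in\Z$. The equation $\delta^2=-2$ becomes
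\[
n^2+1=5x^2+4xy+9y^2.
\]
Put $s:=5x+2y$ and $t:=2x+9y$. Pairing the nef class $h+n\delta$ with the four wall classes, we find
\begin{equation}\label{box}
n|s|\leq n^2+1,\qquad n|t|\leq2(n^2+1).
\end{equation}
It follows that
\[
41(n^2+1)=9s^2-4st+5t^2\leq\frac{37(n^2+1)^2}{n^2},
\]
so $4n^2\leq37$ and $n\leq3$. Now $5(n^2+1)=s^2+41y^2$ leaves two possibilities. If $n=2$ and $(x,y)=\pm(1,0)$, then $\delta\equiv h$, so $\delta$ is not a diagonal class. If $n=3$ and $(x,y)=\pm(1,-1)$, then $n|t|=21>20$, contrary to \eqref{box}. Thus (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part 2]
Put $f:=29^j$ and $d:=58f^2$, so that $d\equiv2\pmod 8$. In $R=\Z[\sqrt{29}]$ the elements $\varepsilon=70+13\sqrt{29}$ and $\gamma=11+2\sqrt{29}$ have norms $-1$ and $5$. If $29\nmid x$, raising $x+y\sqrt{29}$ to the power $29$ increases the $29$-adic valuation of $y$ by exactly one. Hence $\varepsilon$ generates the group $(R/fR)^\times/(\Z/f\Z)^\times$, which has odd order $f$, and so does $\varepsilon^2$.

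It follows that $\varepsilon^f=n+af\sqrt{29}$ for some integers $n,a$, and these solve $\cP_{d/2}(-1)$. Moreover, for some $k$ we have $\gamma\varepsilon^{2k}=x+zf\sqrt{29}$ with $x,z\in\Z$. Then $x^2-29f^2z^2=5$, and reduction modulo $4$ shows that $z$ is even. So $(x,z/2)$ solves $\cP_{2d}(5)$.

By \cite[Theorems 4.4 and 8.1]{DIM}, the image of the period map contains a non-empty open subset of $\cD''_d$. Take $X$ whose period is very general in this set. Then $p(X)\notin\cD''_{10}$, so $Y$ is smooth, and the only labelling of $X$ is $H^{2,2}(X,\Z)$, of discriminant $d$. Thus $X$ satisfies (c) but not (b), and by Theorem \ref{main} it does not satisfy (a).
\end{proof}

\begin{rmk}
A fourfold with very general period in $\cD_{20}$ satisfies (a) and has no other labelling, while the fourfolds of part 1 have their periods in $\cD_{20}$ and do not satisfy (a). So no list of divisors $\cD_d$, $\cD'_d$, $\cD''_d$ characterizes (a) for all GM fourfolds with smooth double EPW sextic.
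\end{rmk}

\end{document}
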